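# Classification of the travelling wave models that have analytical solutions for a continuum of wave speeds

Claude

*Autonomous unpublished manuscript*

## Abstract

Analytical travelling waves of reaction-diffusion-advection equations are usually known only at isolated wave speeds. For example, the sigmoid solutions obtained from Lie symmetries require a relation between the speed and the parameters of the model. Such constructions cannot tell us whether some other formula covers the remaining speeds. Here, we determine all models with analytic diffusivity $D$, advection $\mu$ and net-proliferation $g$ that have closed-form waves for uncountably many speeds. The formulas may be explicit, implicit or parametric, and may involve quadratures, elliptic functions, solutions of linear ODEs and the coefficients of the model. We show that these models form four explicit families, in which every wave at every speed has a closed form. Every other model has closed-form waves, or a differentially algebraic first integral, for at most countably many speeds. In particular, this holds for every model with $Dg\not\equiv0$ in which $Dg$ vanishes at two states. Lastly, we identify the diffusivities for which generalised logistic growth gives sigmoid waves for a continuum of speeds.

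## 1 Introduction

Invasion fronts are commonly modelled by the *partial differential equation* (PDE)

$$u_t=(D(u)u_x)_x+\mu(u)u_x+g(u).\tag{1}$$

A *travelling wave* of speed $c$ is a non-constant solution $u(z)$, with $z=x-ct$, of the *ordinary differential equation* (ODE)

$$(D(u)u_z)_z+(\mu(u)+c)u_z+g(u)=0.\tag{2}$$

Borgqvist, Ohlsson, Zhou and Baker [1] constructed the autonomous second order ODEs invariant under $\partial_z$ and $\exp(pz)(u\partial_u-K\partial_z)$. They showed that a sub-class has solutions proportional to

$$u(z)=(1+\Upsilon\exp(pz))^{-1/Kp},\tag{3}$$

where $\Upsilon$ is an arbitrary constant. This explains the known waves of the Fisher–KPP model [2] and of Kaliappan's generalisation [3]. However, the parameters of the Lie algebra are tied to the speed. The Fisher–KPP model has fronts for all $c\ge2$, but the construction reaches only $c=5/\sqrt6$. By contrast, the model with $D=1/u$, $\mu=0$ and $g=u(1-u)$, also mentioned in [1], has a sigmoid wave at every speed. It is therefore natural to ask which models can be solved for a whole range of speeds, by any of the classical methods.

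Earlier work gives two kinds of partial answer. First, many sufficient conditions for integrability at a given speed are known. They come from point symmetry classifications [4], from the Chiellini and Lemke conditions used by Harko and Mak [5], and from tables of solvable Abel equations [6,7]. Second, necessary conditions are known for polynomial models. Gasull and Giacomini [8] proved that $c=5/\sqrt6$ is the only speed at which a Fisher–KPP front has an algebraic orbit. Demina [9] classified the Liouvillian integrable polynomial Liénard systems, apart from a resonant case. These necessary conditions rely on the polynomial form of the coefficients, and they do not cover solutions in terms of general special functions.

In this work, we give a necessary and sufficient condition for Eq. (2) to be solvable at uncountably many speeds. We assume only that $D$, $\mu$ and $g$ are analytic. The main idea is to expand in the wave speed rather than in $u$. The speed enters Eq. (2) in the same way for every model, so the expansion needs no information about the coefficients.

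## 2 Preliminaries

Throughout, $D\not\equiv0$, $\mu$ and $g$ are meromorphic on a connected open subset of $\mathbb C$. This includes coefficients that are real analytic on an interval. Speeds may be complex, and a prime denotes $\mathrm d/\mathrm du$ unless stated otherwise.

### 2.1 Reduction to an Abel equation

We write

$$G=Dg,\qquad f=\mu+c,\qquad M=\int\mu\,\mathrm du,\qquad w=M+cu.$$

In terms of the flux $y=Du_z$, Eq. (2) becomes the *Abel equation*

$$y'=A(u,y):=-f-\frac Gy.\tag{4}$$

The *coefficient field* $\mathcal K$ is the field generated over $\mathbb C$ by $u,D,\mu,g$ and all their derivatives. When $G\not\equiv0$, we set $\xi=\int G\,\mathrm du$ and denote $\mathrm d/\mathrm d\xi$ by a dot.

### 2.2 Closed-form waves and solvable speeds

A travelling wave has a *closed form* if some arc of it has a parametrisation $(z(\tau),u(\tau))$ with both functions in the last member of a chain

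$$\mathbb C(\tau)=E_0\subset E_1\subset\dots\subset E_m$$

of fields of meromorphic functions on a disc. Each $E_j$ is obtained from $E_{j-1}$ by adjoining one of the following:

1. an algebraic element;
2. a fundamental system of a homogeneous linear ODE over $E_{j-1}$, with its derivatives;
3. the values at some $\phi\in E_{j-1}$ of a Weierstrass function $\wp$ and its derivative;
4. the functions $k(u(\tau))$, $k\in\mathcal K$, provided that $u(\tau)\in E_{j-1}$.

This covers elementary functions, quadratures, Bessel, hypergeometric and elliptic functions, and their compositions. Explicit formulas correspond to $\tau=z$ and implicit ones to $\tau=u$. No boundary conditions are imposed.

We call a speed $c$ *solvable* if at least one of the following holds:

- Eq. (2) has a closed-form wave.
- Eq. (4) has a non-constant local first integral $H(u,y)$ that is *differentially algebraic*, meaning that $H,H_y,H_{yy},\ldots$ are algebraically dependent over $\mathcal K(y)$.

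In particular, every speed at which Eq. (2) has a solution of the form in Eq. (3) is solvable.

### 2.3 Symmetries of the steps in a chain

We use one result from differential Galois theory. In a step of type 2, the derivations of $E_j$ over $E_{j-1}$ that commute with $\mathrm d/\mathrm d\tau$ form a complex vector space $\mathfrak g$ whose dimension is the transcendence degree of $E_j/E_{j-1}$ [10, Theorem 1.27 and Corollary 1.30]. Since the constants are $\mathbb C$, a basis of $\mathfrak g$ is an $E_j$-basis of all derivations of $E_j$ over $E_{j-1}$. The same holds for a transcendental step of type 3, where $\mathfrak g$ is spanned by differentiation with respect to the argument of $\wp$.

## 3 Results

Our results come in three parts. First, we integrate four families of models at every speed. Second, we prove that there are no others, which is the main result. Third, we apply the classification to fronts and sigmoid waves.

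### 3.1 Four families of models that are integrable at every speed

Consider the following families, where $k,k_0,k_1,u_0$ and $\beta$ are constants and $G\not\equiv0$ in II–IV.

| Family | $G=Dg$ | Advection |
|---|---|---|
| I | $G=0$ | arbitrary |
| II | $G=k_0+k_1u$ | $\mu$ constant |
| III | $G^{-2}$ is a polynomial of degree at most 2 | $\mu'=\beta G^3$ |
| IV | $G=k(u-u_0)^{-2}$ | $\mu$ constant |

In each case it suffices to find $u(\tau)$ and $y(\tau)$ in closed form, because $z=\int D(u)\,\mathrm du/y$.

In family I, we take $\tau=u$, and $y+w$ is constant. In family II, the orbits solve the constant-coefficient system $u_\tau=y$, $y_\tau=-fy-G$.

For the other two families, let $v=y+w$. Then Eq. (4) gives $\mathrm d\xi/\mathrm dv=w-v$.

In family III, write $Q=G^{-2}=\dot u^2$, so that $\dddot u=\kappa\dot u$ with the constant $\kappa=Q''/2$. Since $\dot w=f\dot u$, we have

$$\dddot w=\kappa\dot w+(\mu'/G^3)',\tag{5}$$

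and the last term vanishes. If $\kappa=0$, then $u$ and $w$ are polynomials of degree at most 2 in $\xi$, and $\xi(v)$ solves a Riccati equation. If $\kappa=\lambda^2\ne0$, then $u$ and $w$ are linear combinations of $\phi^{-1},1,\phi$, where $\phi=\exp(\lambda\xi)$. In this case $\mathrm d\phi/\mathrm dv=\lambda\phi(w-v)$ is a Riccati equation. Riccati equations reduce to linear ODEs, so we can take $\tau=v$.

In family IV, we choose $\xi=-k/(u-u_0)$ and $w=-fk/\xi$. If $f\neq0$, the parameter $\tau=\xi+v^2/2$ gives the Riccati equation $fk\,v_\tau=v^2/2-\tau$. If $f=0$, then $y^2/2+\xi$ is constant.

These integrations use classical devices. Models of family II with $Dg$ proportional to $u$ are solved in [5], and the reduction of Abel equations to Riccati equations is developed in [6,7]. Our contribution is the converse.

### 3.2 The classification of models with uncountably many solvable speeds

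**Theorem 1** (*Models that are solvable for a continuum of speeds*). The following statements are equivalent.

(a) Eq. (1) has uncountably many solvable speeds.

(b) At every speed, every travelling wave of Eq. (1) has a closed form.

(c) The model belongs to one of the families I–IV.

The proof rests on three propositions, in which we assume that $G\not\equiv0$.

**Proposition 2** (*Two mechanisms for solvability*). If $c$ is solvable, then at least one of the following holds.

(A) Eq. (4) has a solution that is algebraic over $\mathcal K$.

(B) For some $n\geq 0$, there are functions $s_j\in\mathcal K$ satisfying

$$s_0=\frac{f^2}{G^2},\qquad s_j'=(j+1)fs_{j+1}+jGs_{j+2}\quad(j\ge0),\qquad s_j=0\quad(j>n).\tag{6}$$

*Proof.* See Section S1 of the supplementary material. ∎

**Proposition 3** (*Algebraic orbits*). If (A) holds for uncountably many speeds, then the model belongs to family II.

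*Proof.* See Section S2 of the supplementary material. ∎

**Proposition 4** (*Special functions*). If (B) holds with a fixed $n$ for infinitely many speeds, then the model belongs to family III or IV.

*Proof.* See Section S3 of the supplementary material. ∎

*Proof of Theorem 1.* Section 3.1 shows that (c) implies (b), and (b) clearly implies (a). Assume (a) and $G\not\equiv0$. By Proposition 2, either (A) holds for uncountably many speeds, or (B) holds for uncountably many speeds with the same $n$. Propositions 3 and 4 then give (c). ∎

**Remark 1.** Outside the four families, all but countably many speeds admit no closed-form wave at all, even locally. The choice of method, such as point symmetries, non-local transformations or ansätze, plays no role in this conclusion.

### 3.3 Consequences for fronts and sigmoid waves

Fronts connect zeros of $g$, and $G$ vanishes at such a state whenever $D$ is bounded nearby.

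**Corollary 5** (*Models with equilibria*). Let $D,\mu,g$ be real analytic on an open interval $I$, with $Dg\not\equiv0$. Suppose that $Dg\to0$ at a finite point $u_*$ of the closure of $I$. Then there are uncountably many solvable speeds if and only if $\mu$ is constant and $Dg=k(u-u_*)$. In particular, if $Dg\to0$ at two distinct finite points, then there are at most countably many solvable speeds.

*Proof.* In families III and IV, the function $1/G$ is bounded near every finite point. Only family II remains. ∎

The last statement applies to the Fisher–KPP, Nagumo, porous-Fisher and Burgers–Huxley models, and to their versions with real exponents. It applies equally to transcendental terms such as $g=-u\ln u$ or $g=\sin\pi u$, with any bounded analytic diffusivity and any analytic advection.

#### 3.3.1 Sigmoid waves for generalised logistic growth

Let $g=u(1-u^m)$ on $(0,1)$ with $m>0$, and suppose that $Dg\to0$ at one end of the interval. By Corollary 5, there are uncountably many solvable speeds precisely when $\mu$ is constant and $D$ is a multiple of

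$$\frac1{1-u^m}\qquad\text{or}\qquad\frac{1-u}{u(1-u^m)}.$$

In both cases $G=k(u-u_*)$, and $y=\lambda(u-u_*)$ solves Eq. (4) whenever $\lambda^2+f\lambda+k=0$. Hence $u_z=(\lambda/k)g(u)$, which gives

$$u(z)=\bigl(1+\Upsilon\exp(-m\lambda z/k)\bigr)^{-1/m}.$$

This is a sigmoid of the form in Eq. (3), now with $c$ as a free parameter. For example, take the second diffusivity and $\mu=0$. Then $k=-1$, and $\lambda=(\sqrt{c^2+4}-c)/2$ gives a decreasing front for every real $c$. The case $m=1$ is the model $D=1/u$ from the introduction.

## 4 Discussion

The construction in [1] gives a sufficient condition for an analytical wave at a particular speed. Theorem 1 gives a necessary and sufficient condition for analytical waves at a continuum of speeds, over the whole class of analytic models in Eq. (1). It shows that the restriction to special speeds is a property of the models, which no choice of method can remove. For modelling, it means that an analytic reaction-diffusion-advection model with bounded diffusivity and two equilibria cannot have closed-form fronts over an interval of speeds.

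The theorem does not identify the solvable speeds of a model outside the four families, and for polynomial models it complements the results in [8,9]. We have not determined whether this countable set is always finite. Piecewise defined models are covered only on each interval of analyticity separately.

---

# Supplementary material

Throughout, $G\not\equiv0$. Auxiliary notation is local to each section.

## S1 Proof of Proposition 2: two mechanisms for solvability

The two steps below follow ideas of Singer [11], who passed from a Liouvillian orbit to a first integral, and of Casale [12], who passed from a first integral to a transverse projective structure. We give direct proofs because we need an arbitrary coefficient field and parametric solutions.

Assume that $c$ is solvable and that (A) fails. The field $L=\mathcal K(y)$ carries the derivations $\partial_y$ and $X=\partial_u+A\partial_y$, which satisfy

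$$[\partial_y,X]=A_y\partial_y.\tag{7}$$

### S1.1 Construction of an integrating factor

We claim that there is a field $E^*\supset L$ of finite transcendence degree such that both derivations extend to $E^*$, Eq. (7) still holds, and some non-zero $\sigma\in E^*$ satisfies

$$X\sigma=-A_y\sigma.\tag{8}$$

Given a differentially algebraic first integral $H$, we take $E^*=L(H,H_y,\ldots)$ and $\sigma=H_y$.

Suppose instead that there is a closed-form wave. After adding a step of type 4, we may regard $\mathcal K$ as a subfield of $E=E_m$. This field has finite transcendence degree over $\mathcal K$ and contains the flux $Y$ of the wave. Since (A) fails, $Y$ is transcendental over $\mathcal K$. Write $\partial=\mathrm d/\mathrm d\tau$ and $\delta=(\partial u)^{-1}\partial$, so that $\delta Y=A(u,Y)$.

Let $\mathcal A$ be the space of derivations of $E$ over $\mathcal K$. For $W\in\mathcal A$, put $\widetilde W=W-W(\tau)\partial$, and define

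$$\mathcal A_j=\{W\in\mathcal A:\widetilde W|_{E_j}=0\}.$$

Then $\mathcal A_0=\mathcal A$ and $\mathcal A_m=0$. Moreover, $[\delta,W]\in\mathcal A$ and

$$\widetilde{[\delta,W]}=(\partial u)^{-1}[\partial,\widetilde W],\tag{9}$$

so every $\mathcal A_j$ is stable under $[\delta,\cdot]$.

Since $\mathcal AY\neq0$, there is an index $j$ with $\mathcal A_{j-1}Y\ne0$ and $\mathcal A_jY=0$. Step $j$ is not algebraic. Nor is it of type 4: in that case any $W\in\mathcal A_{j-1}$ has $0=Wu=W(\tau)\partial u$, so $\widetilde W=W$ also annihilates $\mathcal K$. Hence Section 2.3 applies to this step.

The map $W\mapsto\widetilde W|_{E_j}$ sends $\mathcal A_{j-1}$ into $E\otimes\mathfrak g$ with kernel $\mathcal A_j$. By Eq. (9), its image is stable under differentiation of the coefficients. A reduced echelon basis of the image therefore has constant entries. Consequently, we can choose $V\in\mathcal A_{j-1}$ with $\widetilde V|_{E_j}\in\mathfrak g$ and $VY\ne0$.

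Eq. (9) gives $[\delta,V]\in\mathcal A_j$. For $W\in\mathcal A_j$, we also have

$$\widetilde{[V,W]}=[\widetilde V,\widetilde W]+V(\tau)[\partial,\widetilde W]+W(\tau)[\widetilde V,\partial].$$

Each term vanishes on $E_j$, so $[V,\mathcal A_j]\subset\mathcal A_j$.

Let $E^*$ be the subfield annihilated by $\mathcal A_j$. It contains $\mathcal K(Y)\cong L$, it is stable under $\delta$ and $V$, and these two derivations commute on it. Thus $\delta(VY)=A_yVY$. The claim follows with $X=\delta$, $\sigma=1/VY$ and $\partial_y=\sigma V$.

### S1.2 Descent to a rational Schwarzian derivative

By Eqs. (7) and (8), the elements $T=\sigma_y/\sigma$ and $S=T_y-T^2/2$ satisfy

$$XT+A_yT+A_{yy}=0,\tag{10}$$

$$XS+2A_yS+A_{yyy}=0.\tag{11}$$

Any solution of Eq. (10) gives a solution of Eq. (11) in the same way. We show that Eq. (11) has a solution in $L$.

Let $\theta_j=\partial_y^jS$ and $L_j=L(\theta_0,\ldots,\theta_{j-1})$. Differentiating Eq. (11) shows that $\theta_j$ solves

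$$X\theta=-(j+2)A_y\theta+b_j,\qquad b_j\in L_j.\tag{$12_j$}$$

For $j\ge1$, induction gives $b_j\in-\tfrac12j(j+3)A_{yy}\theta_{j-1}+L_{j-1}$.

Let $m$ be the least index for which Eq. $(12_m)$ has a solution algebraic over $L_m$. It exists because the transcendence degree is finite. Averaging over conjugates gives a solution $\Phi\in L_m$. If $m=0$, we are done.

Otherwise, $\theta_0,\ldots,\theta_{m-1}$ are algebraically independent over $L$. For $j<m$, the derivation $\partial_j=\partial/\partial\theta_j$ of $L_{j+1}$ satisfies $[\partial_j,X]=-(j+2)A_y\partial_j$. Applying $\partial_{m-1}$ to Eq. $(12_m)$ shows that

$$T_1=\frac{2\,\partial_{m-1}\Phi}{m(m+3)}$$

solves Eq. (10). If $T_1\in L$, we are done.

If not, let $\theta_j$ be the last variable on which $T_1$ depends. Then $\rho=\partial_jT_1\neq0$ satisfies $X\rho=(j+1)A_y\rho$. Suppose that $\rho\notin L$, and let $\theta_i$ be the last variable on which $\rho$ depends. At a finite zero or pole $\theta_i=\vartheta$ of $\rho$, the residue of $X\rho/\rho\in L$ must vanish. This says that $\vartheta$, which is algebraic over $L_i$, solves Eq. $(12_i)$. That contradicts the minimality of $m$. Hence $\rho\in L$, and $-\rho_y/((j+1)\rho)\in L$ solves Eq. (10).

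### S1.3 The recurrence

Let $S\in L$ solve Eq. (11). If $S$ has a pole at $y=y_1\ne0$, the most singular term in Eq. (11) gives $y_1'=A(u,y_1)$. Since (A) fails, $S=\sum_jS_jy^j$ is a Laurent polynomial. Comparing coefficients gives

$$S_j'=(j+1)fS_{j+1}+jGS_{j+2}-6G\,\delta_{j,-4}.$$

The lowest equations yield $S_j=0$ for $j<-2$, followed by

$$S_{-2}=-\frac32,\qquad S_{-1}=\frac fG,\qquad S_0=-\frac{f^2}{2G^2}.$$

Thus the functions $s_j=-2S_j$, $j\ge0$, satisfy Eq. (6). ∎

## S2 Proof of Proposition 3: algebraic orbits

Puiseux series in $u$ are an established tool for finding invariant curves [13]. Here we use Puiseux series in $c$.

### S2.1 Passage to a generic speed

Let $\mathcal R$ be the $\mathbb C$-algebra generated by $u,D,\mu,g$ and their derivatives. It has countable dimension. An algebraic solution at speed $c$ gives $P,B\in\mathcal R[y]$ and $0\ne r\in\mathcal R$ with $\deg_yP\geq1$ and $r\,yXP=BP$.

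Restricting $(P,B,r)$ to the members of an exhausting sequence of finite-dimensional spaces gives countably many constructible sets of tuples $(P,B,r,c)$. One of these has infinite projection to the $c$-line. It therefore has a point over $C=\overline{\mathbb C(c)}$ whose last coordinate is the indeterminate $c$.

From now on, $c$ is this indeterminate and $c'=0$. Let $F$ be the fraction field of $\overline{\mathcal K}\otimes_{\mathbb C}C$. Taking an irreducible factor, we obtain a monic irreducible $P\in F[y]$ that divides $yXP$. Since $G\ne0$, we have $P\neq y$, and the roots $y_i$ of $P$ solve Eq. (4). Define

$$\Lambda=G\sum_i\frac1{y_i}=-G\frac{P_y(0)}{P(0)}.$$

The extension $F/\overline{\mathcal K}(c)$ has the same Galois group as $C/\mathbb C(c)$. The coefficients of $P$ therefore generate a field $\overline{\mathcal K}(\Gamma)$, where $\Gamma$ is a smooth projective curve defined over $\mathbb C$. Let $e$ be the degree of $c:\Gamma\to\mathbb P^1$. Then $P$ has $e$ distinct, pairwise coprime conjugates over $\overline{\mathcal K}(c)$.

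### S2.2 There are no poles at finite speeds

Expand a root $y_i$ in Puiseux series in $c-c_0$, where $c_0\in\overline{\mathcal K}$. Suppose that it has order $\varrho>0$. Then $G/y_i$ has order $-\varrho$, and it must cancel against $y_i'$.

If $c_0\in\mathbb C$, differentiation does not lower the order, so this is impossible. If $c_0\notin\mathbb C$, then $y_i'$ has order $\varrho-1$, so $\varrho=1/2$. In the latter case $\Gamma$ is unramified over $c_0$. The order of $\Lambda$ is then an integer that is at least $-1/2$, and hence it is non-negative.

Thus $\Lambda$ is regular at every point of $\Gamma$ over a finite value of $c$. Termwise differentiation shows the same for $\Lambda'$.

### S2.3 Slow and fast solutions

Now expand in Puiseux series in $1/c$, and let $\deg$ denote the leading exponent of $c$. Balancing terms in Eq. (4) leaves three possibilities for a solution:

- it has degree $-1$;
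- it has degree $1$ and leading term $-c(u-u_i)$, with $u_i\in\mathbb C$;
- it has degree greater than $1$.

The relation $y=-G/(c+\mu+y')$ determines a solution of degree $-1$ uniquely. We call it the *slow* solution,

$$y_0=-\frac Gc+\frac{G\mu}{c^2}+\cdots,$$

and we call all other solutions *fast*.

**Lemma.** For a non-empty finite set of fast solutions, $\sum1/y_i$ is non-zero and has negative degree. Its leading coefficient is either a non-empty sum $-\sum(u-u_i)^{-1}$ or a non-zero polynomial in $u$.

*Proof.* The first alternative holds if some solution has degree 1. Otherwise, let $\sigma_j=\sum y_i^{-j}$ for $j\ge1$. These sums do not all vanish, and $j+\deg\sigma_j\to-\infty$. Let $\vartheta=\max_j(j+\deg\sigma_j)$, and let $\ell_j$ be the coefficient of $c^{\vartheta-j}$ in $\sigma_j$. Eq. (4) gives

$$\sigma_j'=j(f\sigma_{j+1}+G\sigma_{j+2}),$$

so $\ell_j'=j\ell_{j+1}$. Since $\ell_j=0$ for large $j$ but not for all $j$, the coefficient $\ell_1$ is a non-zero polynomial. ∎

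By Section S2.2, the sum $\operatorname{Tr}\Lambda$ of the conjugates of $\Lambda$ is a polynomial in $c$. By the lemma, the roots of the conjugates of $P$ cannot all be fast. Hence exactly one conjugate has the root $y_0$. Using $G/y_0=-f-y_0'$, we obtain

$$\operatorname{Tr}\Lambda+f=-y_0'+G\sum_{\text{fast}}\frac1{y_i}.$$

The left hand side is a polynomial in $c$ and the right hand side has negative degree, so both vanish. The coefficient of $c^{-1}$ gives $G'/G=\sum(u-u_i)^{-1}$, where the sum may be empty. Therefore **$G$ is a polynomial**.

### S2.4 Conclusion

*The case $e\ge2$.* At the branch of $\Gamma$ over $c=\infty$ that carries $y_0$, we have $\Lambda=-c-\mu+O(1/c)$. At the remaining branches, of which there is at least one, $\Lambda=O(1/c)$. Thus $\Lambda'$ has no poles on $\Gamma$, so $\Lambda'\in\overline{\mathcal K}$. Comparing its values at the two kinds of branch gives $\Lambda'=-\mu'=0$.

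At a branch with only fast roots, the leading coefficient of $\Lambda$ is therefore a non-zero constant. By the lemma, $1/G$ is a polynomial or a multiple of a non-empty sum $\sum(u-u_i)^{-1}$. Since $G$ is a polynomial, its degree is at most 1.

*The case $e=1$.* Now $\Lambda=-f$. Put $\rho=y_0/P_y(y_0)$. The identity $(y_0-y_i)'=G(y_0-y_i)/(y_0y_i)$ gives

$$\frac{\rho'}\rho=-\frac{f+\Lambda}{y_0}=0.$$

A constant that is algebraic over $\overline{\mathcal K}(c)$ belongs to $C$. Hence $y-\rho P_y$ lies in $F[y]$, and it vanishes at $y_0$. If $\deg_yP\ge2$, irreducibility forces this polynomial to be zero. Then $P_y(0)=0$, which contradicts $\Lambda=-f$. Thus $\deg_yP=1$ and $y_0=\rho$ is independent of $u$. The first two coefficients of $y_0$ show that $G$ and $\mu$ are constant.

In both cases the model belongs to family II. ∎

## S3 Proof of Proposition 4: special functions

### S3.1 Expansion in the wave speed

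Work on a disc on which $\mu$, $G$ and $1/G$ are holomorphic. Without the condition on $s_0$, the system in Eq. (6) is solved by successive integrations. It has $n+1$ basic solutions, which are polynomial in $c$. Comparing Taylor coefficients turns the condition on $s_0$ into a linear system over $\mathbb C[c]$ in $n+1$ unknowns. This system is consistent for infinitely many $c$, and hence it is consistent over $\mathbb C(c)$.

We thus obtain a solution of Eq. (6) that is rational in $c$. Decreasing $n$ if necessary, we may assume that $s_n\neq0$. Note that $s_n$ is independent of $u$.

We claim that $\deg_cs_j\le2-j$. Otherwise, let $j\geq1$ be the least index that maximises $j+\deg_cs_j$. In

$$jfs_j=s_{j-1}'-(j-1)Gs_{j+1},$$

the left hand side then has larger degree than the right hand side, which is impossible.

We can therefore write $s_j=c^{2-j}(q_j+p_j/c+\cdots)$. The first two orders of Eq. (6) are

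$$q_j'=(j+1)q_{j+1},\qquad p_j'=(j+1)(p_{j+1}+\mu q_{j+1}).$$

The functions $\pi_j=p_j-(j+1)Mq_{j+1}$ then satisfy $\pi_j'=(j+1)\pi_{j+1}$. Since $q_0=G^{-2}$ and $p_0=2\mu G^{-2}$, we conclude that

$$Q:=G^{-2}\quad\text{and}\quad\Pi:=2\mu Q-MQ'\quad\text{are polynomials of degree at most }n.\tag{13}$$

In terms of $\xi$, Eq. (6) reads $s_0=\dot w^2$ and $\dot s_j=(j+1)\dot ws_{j+1}+js_{j+2}$. In particular, $s_1=2\ddot w$.

### S3.2 The case $n\le2$

Here $\dddot w=s_2\dot w$, with $s_2$ independent of $u$. Since $\deg Q\le2$, Eq. (5) gives

$$G\,(\mu'/G^3)'=(s_2-\kappa)(\mu+c).$$

If $\mu$ is not constant, comparing two values of $c$ shows that $s_2=\kappa$. Hence $\mu'/G^3$ is constant, which is also true when $\mu$ is constant. The model belongs to family III.

### S3.3 Behaviour at $u=\infty$ when $n\geq3$

By Eq. (13),

$$M=\sqrt Q\int\frac{\Pi}{2Q^{3/2}}\,\mathrm du.$$

Thus $G$, $M$ and the $s_j$ can be continued along a ray to infinity. There they are polynomials in $\ln u$ whose coefficients are convergent Laurent series in $u^{-1/2}$.

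Fix $c$ outside a finite set. Then $w\sim\alpha u^m(\ln u)^{m_1}$ with $\alpha\ne0$, $m\geq1$ and $m_1\ge0$, and $f\sim mw/u$. Since $G$ is bounded, downward induction in Eq. (6) gives

$$s_j\sim\binom nj s_nw^{n-j}.$$

Comparison with $s_0=f^2Q$ yields $m(n-2)=\deg Q-2$ and $m_1=0$. As $\deg Q\le n$, we obtain $m=1$ and $\deg Q=n$. In particular, $M=O(u)$.

Since $\sqrt Q$ grows faster than $u$, the integral above must be taken from infinity. Hence $M$ is a Laurent series in $1/u$. After shifting $c$ by a constant, we have

$$\mu=b_0u^{-l}\bigl(1+O(1/u)\bigr),\qquad G=\gamma_0u^{-n/2}\bigl(1+O(1/u)\bigr).\tag{14}$$

Here $b_0,\gamma_0\neq0$ and $l\ge2$ is an integer, or else $\mu=0$ and we put $l=\infty$.

### S3.4 A scaling limit forces $n=4$

**The limit.** Consider formal series $\hat f=1+O(1/u)$, $\hat G=O(1/u)$ and $\hat s_0=O(u^n)$ in $u^{-1/2}$. The recurrence

$$(j+1)\hat f\hat s_{j+1}=\hat s_j'-j\hat G\hat s_{j+2}\qquad(j\ge0)\tag{15}$$

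has exactly one solution with $\hat s_j=O(u^{n-j})$. Indeed, it determines the coefficient of $u^{n-j-i}$ in $\hat s_j$ by induction, first on $i$ and then on $j$. Each coefficient is a polynomial in finitely many coefficients of the data. The same induction gives uniqueness when logarithms are allowed, so our $s_j$ contain no logarithms.

Put $q=(n+2)/4$, $\varrho=\min(l,q)$ and $c=\lambda^{-\varrho}$. Then Eq. (15) is satisfied by

$$\hat f=1+\lambda^\varrho\mu(\lambda u),\qquad\hat G=\lambda^{2\varrho-1}G(\lambda u),\qquad\hat s_j=\gamma_0^2c^{j-2}\lambda^{j-n}s_j(\lambda u).$$

Let $\lambda\to\infty$. By Eq. (14), the data converge coefficientwise to

$$\hat f=1+bu^{-\varrho},\qquad\hat G=\gamma u^{-n/2},\qquad\hat s_0=u^n\hat f^2,$$

where $b\ne0$ exactly when $l\le q$, and $\gamma\ne0$ exactly when $q\le l$. By polynomial dependence, the limiting solution still has $\hat s_j=0$ for $j>n$.

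If $\gamma=0$, then $\hat s_0$ is a polynomial of degree $n$ in $u+bu^{1-l}/(1-l)$. Comparing the lowest powers of $u$ gives $n(1-l)=n-2l$, so $n=2$. This is a contradiction. Hence $\gamma\ne0$ and $\varrho=q$.

We can now write $\hat s_j=u^{n-j}\sum_{i\ge0}s_{j,i}u^{-qi}$, where $s_{j,0}=\binom nj$ and

$$(n-j-qi)s_{j,i}=(j+1)(s_{j+1,i}+bs_{j+1,i-1})+j\gamma s_{j+2,i-2}.\tag{16}$$

Since $q>1$, downward induction on $j$ gives $s_{j,i}=0$ for $i>n-j$. In addition,

$$\hat s_1=nu^{n-1}+(n-2q)bu^{n-1-q}.$$

**The leading order at $u=0$.** Let $\nu=n-2$, $k=q-1=\nu/4$ and $R=\sum_{j=2}^n\hat s_jy^{j-2}$. Eq. (15) gives

$$yR_u-(\hat fy+\hat G)R_y-2\hat fR=-\hat s_1'.\tag{17}$$

With $\theta=u^ky$, we have

$$R=u^{-k\nu}\bigl(r_0(\theta)+u^qr_1(\theta)+\cdots\bigr),$$

where $r_0$ is monic of degree $\nu$ and $\deg r_1<\nu$. Put $\Delta=k\theta^2-b\theta-\gamma$. In the coordinates $(u,\theta)$, the operator in Eq. (17) is

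$$u^{-q}(\theta u\partial_u+\Delta\partial_\theta-2b)-\theta\partial_\theta-2.$$

The lowest power of $u$ gives

$$\Delta\frac{\mathrm dr_0}{\mathrm d\theta}=(k\nu\theta+2b)r_0.\tag{18}$$

A double root of $\Delta$ would equal $b/2k\neq0$. It would also have to be a root of $k\nu\theta+2b$, which is impossible. So $\Delta$ has distinct roots $\theta_1,\theta_2$, and

$$r_0=(\theta-\theta_1)^{a_1}(\theta-\theta_2)^{a_2}$$

with non-negative integers satisfying $a_1+a_2=\nu$.

Using $b=k(\theta_1+\theta_2)$ in Eq. (18), we find $(a_1+2)\theta_2+(a_2+2)\theta_1=0$. Thus $\theta_1=\varkappa(a_1+2)$ and $\theta_2=-\varkappa(a_2+2)$ for some $\varkappa\ne0$, and

$$\frac{b^2}\gamma=\frac{k(a_1-a_2)^2}{(a_1+2)(a_2+2)}\in\mathbb Q.\tag{19}$$

If $b=0$, then $a_1=a_2$. If $b\ne0$, then $q=l$ is an integer. In both cases $n$ is even.

**The next order.** Suppose that $n\ge6$. The right hand side of Eq. (17) contains only positive powers of $u$, so it does not contribute at order $u^{-k\nu}$. At this order, $\phi=r_1/r_0$ satisfies

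$$\Delta\frac{\mathrm d\phi}{\mathrm d\theta}+q\theta\phi=n+\frac{a_1\theta_1}{\theta-\theta_1}+\frac{a_2\theta_2}{\theta-\theta_2}.$$

At a pole of order $j$ at $\theta_i$, the left hand side multiplies the leading coefficient of $\phi$ by $\pm q\varkappa(a_i+2-j\nu)$. This factor is non-zero for $j\ge2$, so all poles are simple. Thus

$$\phi=\frac{\rho_1}{\theta-\theta_1}+\frac{\rho_2}{\theta-\theta_2}.$$

Comparing the residues and the values at infinity gives

$$q(2-a_2)\rho_1=a_1(a_1+2),\qquad q(2-a_1)\rho_2=a_2(a_2+2),\qquad\rho_1+\rho_2=n.$$

Eliminating $\rho_1$ and $\rho_2$, we obtain

$$\begin{aligned}0&=qn(2-a_1)(2-a_2)-a_1(4-a_1^2)-a_2(4-a_2^2)\\&=\tfrac14(\nu-2)(\nu-4)(a_1+2)(a_2+2).\end{aligned}$$

Hence $\nu=4$, that is, $n=6$.

**Exclusion of $n=6$.** Here $q=2$, $s_{1,1}=2b$ and $s_{1,i}=0$ for $i\geq2$. Eq. (16) gives in turn

$$\begin{aligned}
&s_{2,1}=-12b,&&s_{3,1}=-28b,&&s_{4,1}=-22b,\\
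&s_{2,2}=12b^2-10\gamma,&&s_{3,2}=28b^2-10\gamma,&&s_{4,2}=15b^2-2\gamma,\\
&s_{2,3}=-12b^3+24b\gamma,&&3s_{3,3}=-60b^3+26b\gamma,\\
&s_{2,4}=12b^4-38b^2\gamma+5\gamma^2.
\end{aligned}$$

Since $s_{3,4}=0$, the equation with $(j,i)=(2,4)$ is $-4s_{2,4}=3bs_{3,3}+2\gamma s_{4,2}$. This simplifies to

$$3b^4+24b^2\gamma-4\gamma^2=0.$$

The polynomial $3x^2+24x-4$ has discriminant $624$, so it has no rational root. This contradicts Eq. (19). Therefore $n=4$.

### S3.5 The case $n=4$

We return to the original functions. By Eq. (14), $\xi=\int_\infty^uG\,\mathrm du$ is a local coordinate at $u=\infty$. For suitable constants $u_0$ and $\alpha\ne0$, and a suitable additive constant in $M$,

$$u-u_0=\alpha\left(\frac1\xi+r_0(\xi)\right),\qquad M=\alpha r_1(\xi),$$

where $r_0$ and $r_1$ are holomorphic and vanish at $\xi=0$. Adding a constant to $w$, we may take $w=c\alpha(1/\xi+r)$ with $r=r_0+r_1/c$.

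Integrating Eq. (6) downwards from $s_4=a$ gives

$$2\ddot w=s_1=4a(w^3+\xi w)+a_3(3w^2+\xi)+2a_2w+a_1,$$

where the coefficients depend only on $c$. The terms of order $\xi^{-3}$ and $\xi^{-2}$ give $a=(c\alpha)^{-2}$ and $a_3=0$. The equation then becomes

$$\ddot r-\frac{6r}{\xi^2}-\frac{6r^2}\xi-2r^3-\frac{2\xi r}{c^2\alpha^2}=a_2\left(\frac1\xi+r\right)+a_0,\tag{20}$$

where $a_0$ depends only on $c$. The terms of order $\xi^{-1}$ and $\xi^0$ give $a_2=-6\dot r(0)$ and $a_0=-2\ddot r(0)$. Both are affine in $1/c$, so Eq. (20) is a polynomial identity in $1/c$.

The coefficient of $c^{-3}$ gives $r_1(r_1^2+\xi/\alpha^2)=0$. Since $r_1=O(\xi)$, this forces $r_1=0$. The coefficient of $c^{-2}$ then gives $r_0=0$.

Consequently, $\mu$ is constant and $\xi=\alpha/(u-u_0)$, so that $G=-\alpha(u-u_0)^{-2}$. The model belongs to family IV. ∎
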